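\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\EM}{{\mathbb E}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\AU}{{\underline{A}}}
\newcommand{\EU}{{\underline{E}}}
\newcommand{\zU}{{\underline{z}}}
\newcommand{\sigU}{{\underline{\sigma}}}
\newcommand{\TR}{{\rm Tr}\,}
\newcommand{\eps}{\epsilon}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1: }}{\hfill$\Box$\par\medskip}

\title{Correlations in the Anderson model: smoothness at all distinct energies and the threshold for analyticity}
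\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellissard and Hislop proved that the $N$-point correlation functions of the strongly disordered Anderson model on $\ZM^d$ are analytic when the energies are separated by a large multiple of the hopping constant $\lambda$. We show that smoothness requires no separation. If the single-site density is smooth and has all moments, the correlation functions are $C^\infty$ at all distinct energies in the localized regime, in every dimension. For analytic densities and strong disorder, we prove analyticity when the separation exceeds $4d|\lambda|$. This constant is optimal: for a generic density, the current-current correlation function is analytic at no point of the remaining band. We also prove that, for an arbitrary density, the current-current correlation measure is absolutely continuous wherever the spectrum is pure point.
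\end{abstract}

\tableofcontents

\bigskip
\noindent KEY WORDS: {\em Anderson model, correlation functions, conductivity, localization}

\section{Correlation Functions}

Transport coefficients of a disordered solid are computed from averages of products of spectral projections at several energies. This paper concerns the regularity of such averages for the Anderson Hamiltonian on $\ell^2(\ZM^d)$,
\[
H=\lambda\Delta+V,\qquad \Delta\psi(x)=\sum_{y\sim x}\psi(y).
\]
The variables $V(x)$ are independent with a common density $g$. The constant $\lambda\neq0$ is real, and small $|\lambda|$ means strong disorder. The $N$-point correlation function of covariant observables $A_1,\dots,A_N$ is the distribution
\[
K_N(E_1,\dots,E_N)=\EM\,\langle0|\delta(H-E_1)A_1\cdots\delta(H-E_N)A_N|0\rangle .
\]
For $N=1$ and $A_1=1$ this is the density of states. For $N=2$ and $A_1=A_2=J:=i[H,x_1]$ it is a finite positive measure $m$ on $\RM^2$, the {\em current-current correlation measure}, which determines the conductivity.

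The density of states is analytic at strong disorder for analytic $g$ \cite{CFS,BCKP}, and it is smooth in the localized regime for smooth $g$ \cite{DKM}. Much less is known for $N\geq2$. Bellissard and Hislop \cite{BH} proved that, for $g$ analytic in a strip and $\lambda$ small, $K_N$ is analytic where $|E_i-E_j|>a_0|\lambda|$ for all $i\ne j$. Their proof gives a constant $a_0>200Nd$. Kaminaga, Krishna and Nakamura \cite{KKN} simplified the argument and made it local in energy. For $N=2$ they obtained $a_0=8dC$ with a constant $C>1$. Near the diagonal, Klein, Lenoble and M\"uller \cite{KLM} and Combes, Germinet and Hislop \cite{CGH} bounded the mass of small squares. The existence of a density for $m$ in the band $0<|E-E'|\le a_0|\lambda|$ is left open in both \cite{BH} and \cite{CGH}. To our knowledge it has remained open.

The difficulty is the following. For $N=1$, a shift of the energy can be traded for a shift of all the $V(x)$. For $N=2$, one must move the eigenvalues near $E$ up and those near $E'$ down. An eigenvalue with normalized eigenfunction $\psi$ has gradient $\psi^2$ with respect to $V$, so the obstruction is a pair of eigenfunctions with $\psi^2=\phi^2$. Klopp \cite{Kl} met this obstruction in his work on eigenvalue decorrelation, and overcame it for $d=1$ and for well separated energies. Such pairs do occur for special potentials when $|E-E'|<4d|\lambda|$. On two sites they make the joint density of the eigenvalues unbounded \cite{AW1}.

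We prove that approximate coincidences of this kind have probability smaller than any power of the accuracy. This gives smoothness. We then show that the exact coincidences are nevertheless enough to destroy analyticity.

\subsection{Contents of the Paper}

Section~\ref{s-main} contains the hypotheses and the theorems. Analyticity outside the band is proved in Section~\ref{s-walk}, and Section~\ref{s-finite} reduces the other questions to finite volume. The central estimate is in Section~\ref{s-key}. Its first application, in Section~\ref{s-ac}, is the existence of a density for $m$. Smoothness is proved in Section~\ref{s-smooth}, and the loss of analyticity in Section~\ref{s-sharp}.

\section{Hypotheses and Main Results}\label{s-main}

Write $G(z)=(H-z)^{-1}$. Let $\Tt(A)=\EM\langle0|A|0\rangle$ be the trace per unit volume, and put $Q_s=[-s,s]^d\cap\ZM^d$. An observable $A$ is {\em local} if, for some $\ell$,
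\[
\langle x|A|y\rangle=a_{y-x}\big((V(x+u))_{u\in Q_\ell}\big),\qquad a_u=0\ \text{ for }u\notin Q_\ell .
\]
We call it {\em smooth} if the functions $a_u$ are bounded together with all their derivatives. We call it {\em analytic} if they are bounded and holomorphic on a product of strips $|\Im v|<r$. The current $J$ and the $r$-polynomials of \cite{BH} have both properties. Theorem~1 of \cite{BH} is stated for all bounded covariant operators, but some restriction is necessary. Indeed, for $A_1=1_{(-\infty,E_0]}(H)$, the function $K_1$ jumps at $E_0$ unless the density of states vanishes there.

For $\sigU\in\{+,-\}^N$, the $N$-point Green function and its boundary values are
\[
G_\AU(\zU)=\Tt\big(G(z_1)A_1\cdots G(z_N)A_N\big),\qquad
G_\AU^\sigU(\EU)=\lim_{\eta\downarrow0}G_\AU(\EU+i\eta\sigU).
\]
The limit exists as a distribution, and Stone's formula gives
\begin{equation}\label{stone}
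K_N=(2\pi i)^{-N}\sum_\sigU\sigma_1\cdots\sigma_N\,G_\AU^\sigU .
\end{equation}
Only energies with opposite signs will have to be kept apart, so we put
\[
\Dd_\sigU(a)=\{\EU\in\RM^N:\ |E_i-E_j|>a\ \text{ whenever }\sigma_i\neq\sigma_j\}.
\]
We use two hypotheses. In the second, $O\subset\RM$ is an open set.
\begin{itemize}
\item[(S)] The density $g$ is $C^\infty$, all its derivatives are integrable, and all its moments are finite.
\item[(L)] For each compact $K\subset O$ there are $C,\gamma>0$ such that
\[
\EM|\langle x|G(E+i\eta)|y\rangle|\le C|\eta|^{-1}e^{-\gamma|x-y|},\qquad E\in K,\ 0<|\eta|\le1 .
\]
\end{itemize}
Hypothesis (L) holds wherever fractional moments of the Green function decay exponentially. In particular, suppose that
\begin{equation}\label{strong}
\|g\|_\infty\le\kappa,\qquad 32d^2\kappa|\lambda|<1 .
\end{equation}
Then $\int|v-\zeta|^{-1/2}g(v)\,dv\le\sqrt{8\kappa}$ for all $\zeta$. The fractional moment method \cite{AM}, \cite[Ch.~6]{AW2} therefore gives
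\[
\EM|\langle x|G(z)|y\rangle|^{1/2}\le\sqrt{8\kappa}\sum_{n\ge|x-y|_1}\big(2d\sqrt{8\kappa|\lambda|}\big)^n ,
\]
and the spectrum is almost surely pure point. Thus (L) holds for all real $E$, with constants depending only on $d,\kappa,\lambda$.

\begin{theo}\label{t-smooth}
Assume {\rm(S)} and {\rm(L)}, and let $A_1,\dots,A_N$ be smooth local observables. Then $G_\AU(\EU+i\eta\sigU)$ converges with all derivatives, locally uniformly on $O^N\cap\Dd_\sigU(0)$, as $\eta\downarrow0$. In particular, $K_N$ is $C^\infty$ on
\[
\{\EU\in O^N:\ E_i\ne E_j\text{ for }i\neq j\}.
\]
\end{theo}

As in \cite{BH}, let $\Hh_r$ be the space of functions holomorphic in $|\Im v|<r$ with $\|g\|_r=\sup_{|w|<r}\int|g(v+iw)|\,dv<\infty$. The range of $\lambda$ in the next theorem contains the range covered by the proof in \cite{BH}.

\begin{theo}\label{t-an}
Let $g\in\Hh_r$, let $A_1,\dots,A_N$ be analytic local observables, and let $|\lambda|\le r/(54Nd\|g\|_r)$. Then $G_\AU^\sigU$ is real analytic on $\Dd_\sigU(4d|\lambda|)$.
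\end{theo}

One would like to have analyticity on all of $\Dd_\sigU(0)$, but this is false. Fix $r,\kappa>0$ and $\nu\in\{4,5,\dots\}\cup\{\infty\}$. Let $\Gg_\nu$ be the set of even probability densities $g$ that are holomorphic in $|\Im v|<r$ and satisfy $\sup_\RM g<\kappa$ and
\[
\sup_{|\Im v|<r}(1+|v|)^l|g(v)|<\infty\qquad\text{for all finite }l\le\nu .
\]
With these norms, $\Gg_\nu$ is a nonempty open subset of a complete metric space. Its elements belong to $\Hh_r$ and have zero mean and finite variance, so they satisfy all the assumptions of \cite{BH}. Those of $\Gg_\infty$ also satisfy (S).

\begin{theo}\label{t-sharp}
Let $0<32d^2\kappa|\lambda|<1$.
\begin{itemize}
\item[(i)] For all $g$ in a dense $G_\delta$ subset of $\Gg_\infty$, there is no point of the band $|E-E'|\le4d|\lambda|$ near which $m$ has a real analytic density.
\item[(ii)] Let $\nu<\infty$. For all $g$ in a dense $G_\delta$ subset of $\Gg_\nu$, there is no point of the lines $|E-E'|=2|\lambda|$ near which $m$ has a $C^\infty$ density.
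\end{itemize}
\end{theo}

By Baire's theorem, one density serves in (i) for a whole sequence $\lambda\to0$. Hence the constant $4d$ in Theorem~\ref{t-an} cannot be lowered. By (ii), no finite number of moments suffices in Theorem~\ref{t-smooth}. The mere existence of a density, on the other hand, needs no condition on $g$.

\begin{theo}\label{t-ac}
Let $g$ be any probability density, and suppose that the spectrum of $H$ in an open set $O$ is almost surely pure point. Then $m$ is absolutely continuous on $O\times O$.
\end{theo}

\begin{coro}
Under \eqref{strong}, the current-current correlation measure has a density on $\RM^2$. If {\rm(S)} holds, this density is $C^\infty$ off the diagonal.
\end{coro}

Problem~1 of \cite{BH} asks for such a density and for its rate of vanishing at the diagonal. The corollary settles the first part. We do not determine the rate. Nor do we decide whether the conclusion of Theorem~\ref{t-sharp}(i) holds for a specified density such as the Gaussian.

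\section{Random Walk Expansion and Analyticity}\label{s-walk}

We use the expansion of \cite{CFS,BH} and the contour of \cite{KKN}. The constant $4d$ is reached because each visited site contributes a factor at most $1$.

Assume the hypotheses of Theorem~\ref{t-an} and fix $\EU\in\Dd_\sigU(4d|\lambda|)$. Choose $2d|\lambda|<\rho'<\rho<3d|\lambda|$ with $\EU\in\Dd_\sigU(2\rho)$. Let $\Gamma$ be the real axis, indented below the discs $|v-E_j|<\rho$ with $\sigma_j=+$ and above those with $\sigma_j=-$. Discs of opposite sign are disjoint. Let $\Omega_j$ be the open $(\rho-\rho')$-neighborhood of the half-line $E_j+i\sigma_j[0,\infty)$. Its distance from $\Gamma$ is at least $\rho'$.

\begin{lemma}\label{l-site}
If $z_j\in\Omega_j$ for all $j$, then
\[
\int_\Gamma|g(v)|\max_j\frac{\rho'}{|v-z_j|}\,|dv|\le1,\qquad\int_\Gamma|g(v)|\,|dv|\le2 .
\]
\end{lemma}

\begin{pf}
Since $\|g\|_r\ge1$, the contour lies in $|\Im v|<r/2$. There $|g|\le\|g\|_r/r$ by Cauchy's formula \cite[Lemma~5]{BH}. The part of $\Gamma$ on which $|\Re v-E_j|\le4\rho$ for some $j$ has length at most $12N\rho$. It contributes at most $36Nd|\lambda|\,\|g\|_r/r\le2/3$ to each integral. The rest of $\Gamma$ is real, and there the maximum is at most $1/3$.
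\end{pf}

\begin{pf}[Proof of Theorem~\ref{t-an}]
For $|\Im z|>2d|\lambda|$,
\[
\langle x|G(z)|y\rangle=\sum_{\gamma:x\to y}(-\lambda)^{|\gamma|}\prod_u(V(u)-z)^{-n_\gamma(u)} ,
\]
where $n_\gamma(u)$ counts the visits of the path $\gamma$ to $u$, so that $\sum_un_\gamma(u)=|\gamma|+1$. Insert this in $G_\AU(\zU)$ for $z_j\in\Omega_j$ with $\sigma_j\Im z_j>3d|\lambda|$. Each term depends on finitely many $V(u)$. The integral over each of them can be moved to $\Gamma$ without crossing a pole.

The resulting terms are holomorphic on all of $\prod_j\Omega_j$. Apply the first bound of Lemma~\ref{l-site} at each visited site. Apply the second at the boundedly many other sites on which the coefficients of the $A_j$ depend. The term indexed by $(\gamma_1,\dots,\gamma_N)$ is then at most $C\prod_j(|\lambda|/\rho')^{|\gamma_j|}$. By locality, at most $C\prod_j(2d)^{n_j}$ terms have lengths $n_1,\dots,n_N$. As $\rho'>2d|\lambda|$, the series converges uniformly and continues $G_\AU$ to a complex neighborhood of $\EU$.
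\end{pf}

\section{Finite-Volume Approximation}\label{s-finite}

Taylor's formula at $h$ shows that
\begin{equation}\label{taylor}
|f(0+)|\le\sum_{l<K}h^l|f^{(l)}(h)|+\int_0^ht^{K-1}|f^{(K)}(t)|\,dt ,\qquad f\in C^K((0,h]).
\end{equation}
The limit $f(0+)$ exists if the integral is finite. It is uniform over any family of functions for which the integrands have a common integrable majorant and the $f^{(l)}(h)$ are bounded.

Let $\Lambda_L$ be $Q_L$ with periodic boundary conditions, and let $H_L$ and $G_L$ be the Hamiltonian and resolvent on it. Local observables are defined on $\Lambda_L$ by the same formulas. We write $G_\AU^L$ and $m^L$ for the corresponding averages. A similar approximation is used in \cite{KLM}.

\begin{lemma}\label{l-finite}
Assume {\rm(L)}, and let the $A_j$ be bounded local observables. If $\Re z_j\in K$ and $\eta\le|\Im z_j|\le1$ for all $j$, then
\[
|G_\AU(\zU)-G_\AU^L(\zU)|\le C\eta^{-N-1}e^{-\gamma'L}.
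\]
The constants $C,\gamma'>0$ depend on $g$ only through the constants in {\rm(L)}.
\end{lemma}

\begin{pf}
We may assume that $L$ is large. Let $L'=\lfloor L/2N\rfloor$. Define $\tilde G(z)$ by deleting the matrix elements of $G(z)$ with $|x-y|_\infty>L'$. For $x\in Q_{L-L'-1}$ and $z=z_j$,
\[
(H-z)\tilde G(z)\delta_x=(H_L-z)\tilde G(z)\delta_x=\delta_x+f_x .
\]
The vector $f_x$ involves only the elements $\langle y|G(z)|x\rangle$ with $|x-y|_\infty\in\{L',L'+1\}$. By (L), both $(G-\tilde G)\delta_x=-Gf_x$ and $(G_L-\tilde G)\delta_x=-G_Lf_x$ have expected norm at most $C\eta^{-2}e^{-\gamma L'/2}$.

In each of the two products, replace the resolvents by $\tilde G$ one at a time, starting from the right. The vectors produced are supported in $Q_{N(L'+\ell)}$, and $\|\tilde G\|\le CL^d/\eta$. Both products are thus reduced to the same expression, with an error at most $CL^C\eta^{-N-1}e^{-\gamma L'/2}$.
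\end{pf}

Take $N=2$ and $A_1=A_2=J$, and apply \eqref{taylor} with $K=4$ and $h=1$ to
\[
f(\eta)=\int\varphi(\EU)\,(G_\AU-G_\AU^L)(\EU+i\eta\sigU)\,d\EU .
\]
Derivatives in $\eta$ can be moved onto $\varphi$. With \eqref{stone} we obtain, uniformly over all $g$ satisfying \eqref{strong},
\begin{equation}\label{mL}
|m(\varphi)-m^L(\varphi)|\le C\|\varphi\|_{W^{4,1}}\,e^{-\gamma'L},\qquad\varphi\in C_c^\infty(\RM^2).
\end{equation}

\section{Estimates on Approximate Eigenfunctions}\label{s-key}

In this section $g$ is bounded and has all moments, and no localization is assumed. Fix $\sigU$, a compact set $\Kk\subset\Dd_\sigU(0)$, and an integer $k\geq1$. All constants are uniform in $\EU\in\Kk$. For $\xi=(\xi_1,\dots,\xi_N)\in(\RM^k)^N$, put
\[
D\xi=(E_1\xi_1,\dots,E_N\xi_N),\qquad q_l(\xi)=\sum_j\sigma_jE_j^l\,|\xi_j|^2 .
\]
Let $\Bb(R,\eps)$ be the event that some $u:Q_R\to\RM^{Nk}$ satisfies
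\begin{itemize}
\item[(a)] $|u(x)|\le1$ on $Q_R$, and $|u(0)|\ge\eps^{1/2}$;
\item[(b)] $|\lambda\Delta u(x)+(V(x)-D)u(x)|\le\eps$ on $Q_{R-1}$;
\item[(c)] $|q_0(u(x))|\le3\eps^2$ on $Q_R$.
\end{itemize}

\begin{proposi}\label{p-key}
For every $p$ there are $R$ and $C$ such that $\PM(\Bb(R,\eps))\le C\eps^p$ for $0<\eps<1$.
\end{proposi}

The boundary values of $u$ on a cube determine $u$ inside it. Each interior site where $u$ is not small then imposes a constraint on $V$. We shall find a cube in which these constraints outweigh the number of possible boundary values. The use of a net of Cauchy data, with the potential revealed layer by layer, goes back to Ding and Smart \cite{DS}. The first step of the proof of the proposition is the cone property of \cite{LZ}.

We need two lemmas and the inequality
\begin{equation}\label{vander}
\max_{0\le l<N}|q_l(\xi)|\ge c|\xi|^2 .
\end{equation}
To prove it, order the energies and place a root at the midpoint of each gap across which the sign changes. This gives a polynomial $\pi$ of degree less than $N$, with bounded coefficients, such that $\sigma_j\pi(E_j)\ge1$ for all $j$. Then $\sum_j\sigma_j\pi(E_j)|\xi_j|^2\ge|\xi|^2$, and the left side is a bounded combination of the $q_l(\xi)$.

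\begin{lemma}\label{l-poly}
Let $P$ be a polynomial in $n$ of the variables $V(x)$, of degree at most two in each. If $c$ is any nonzero coefficient of $P$, then $\EM|P|^{-1/4}\le C^n|c|^{-1/4}$.
\end{lemma}

\begin{pf}
Since $1+|\zeta|\le1+|v|+|v-\zeta|$, H\"older's inequality gives
\[
\sup_{\zeta\in\mathbb C}\int\Big(\frac{1+|\zeta|}{|v-\zeta|}\Big)^{1/2}g(v)\,dv<\infty .
\]
Every coefficient of $a\prod_i(v-\zeta_i)$ is at most $|a|\prod_i(1+|\zeta_i|)$ in modulus. The case $n=1$ follows by the Cauchy--Schwarz inequality. For general $n$, integrate one variable at a time.
\end{pf}

Put $n=2N$, $\alpha=1/(4n^d)$ and $T_s=Q_{s+n+2}\setminus Q_{s+n}$. Given deterministic data $b:T_s\to\RM^{Nk}$, let $u^b=b$ on $T_s$. Define $u^b$ on $Q_{s+n}$ recursively by
\begin{equation}\label{rec}
u^b(y+e_1)=\lambda^{-1}(D-V(y))\,u^b(y)-\sum_{y'\sim y,\ y'\ne y+e_1}u^b(y') .
\end{equation}

\begin{lemma}\label{l-Y}
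There is a constant $C_s$, independent of $b$ and $\eps$, such that
\[
Y_b=\prod_{x\in Q_s}\left(\frac{\eps^2+|u^b(x)|^2}{\eps^2+|q_0(u^b(x+ne_1))|}\right)^{\alpha}
\qquad\text{satisfies}\qquad\EM Y_b\le C_s .
\]
\end{lemma}

\begin{pf}
Write $x=(x_1,x_\perp)$. By induction, $u^b(x)$ is affine in each $V(y)$, and it depends on $V(y)$ only if
\begin{equation}\label{cone}
|x_\perp-y_\perp|_1<x_1-y_1 .
\end{equation}
In particular, the sum in \eqref{rec} depends on neither $V(y)$ nor $V(y-e_1)$. Apply \eqref{rec} twice, and regard $q_l(u^b(x+2e_1))$ as a polynomial in $V(x)$ and $V(x+e_1)$. The coefficients of $V(x)^2V(x+e_1)^2$ and of $V(x)^2V(x+e_1)$ are, respectively,
\[
\lambda^{-4}q_l(u^b(x))\qquad\text{and}\qquad-2\lambda^{-4}q_{l+1}(u^b(x)).
\]
Now let $x\in Q_s$, and regard $q_0(u^b(x+ne_1))$ as a polynomial in the variables
\[
\mathcal V_x=\{V(x+ie_1):\ 0\le i<n\}.
\]
It has degree at most two in each. Iterating the above $N$ times, we find the numbers $(-2)^l\lambda^{-2n}q_l(u^b(x))$, $0\le l\le N$, among its coefficients. The vector $u^b(x)$ does not depend on $\mathcal V_x$. By \eqref{vander} and Lemma~\ref{l-poly}, the integral over $\mathcal V_x$ satisfies
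\[
\EM_{\mathcal V_x}\big(\eps^2+|q_0(u^b(x+ne_1))|\big)^{-1/4}\le\min\big(\eps^{-1/2},\,C|u^b(x)|^{-1/2}\big).
\]
Hence the factor of $Y_b$ indexed by $x$, raised to the power $n^d$, has integral over $\mathcal V_x$ at most $C$.

Split $Q_s$ into its $n^d$ residue classes modulo $n$. Let $x'\neq x$ be in the same class, with $x'_1\le x_1$. By \eqref{cone}, the factor indexed by $x'$ does not depend on $\mathcal V_x$. Within a class we can therefore integrate the factors one at a time, in order of decreasing $x_1$. H\"older's inequality over the classes completes the proof.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{p-key}]
1. {\em Constants.} Let $\theta=\alpha/(4Nk+4)$, and take an integer $s_0\ge16(p+1)/\alpha$. Put $s_i=s_0+i(n+2)$. Choose $I$ so that
\begin{equation}\label{growth}
(1+\theta)^Is_0/8>2(2s_I+1)^d ,
\end{equation}
and let $R=s_I$. We then choose $\delta>0$ small, and we may assume that $\eps$ is small. We write $X\lesssim Y$ if $X\le C\eps^{-c\delta}Y$, with $c$ depending only on $R,N,k,d$. Since $g$ has all moments, we may restrict to the event that $|V(x)|\le\eps^{-\delta}$ on $Q_R$, at the cost $C\eps^p$.

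2. {\em A random variable with bounded mean.} Put $\langle\xi\rangle=1+|\xi|/\eps$ and
\[
Z=\sum_{i<I}\ \sum_{b:\,T_{s_i}\to\eps\ZM^{Nk}}Y_b\prod_{x\in T_{s_i}}\langle b(x)\rangle^{-Nk-1}.
\]
The sum of $\langle\xi\rangle^{-Nk-1}$ over $\eps\ZM^{Nk}$ is finite and independent of $\eps$. Hence $\EM Z\le C$ by Lemma~\ref{l-Y}. By Markov's inequality, it suffices to show that $Z\ge c\eps^{-p}$ whenever some $u$ satisfies (a)--(c).

3. {\em Choice of the cube.} Given such a $u$, let $W(s)=\sum_{x\in Q_s}\log\langle u(x)\rangle$. For $x\in Q_{R-2}$, condition (b) at $x+e_1$ gives a site $y$ with
\[
y_1>x_1,\qquad|y-x|_\infty\le2,\qquad\langle u(x)\rangle\lesssim\langle u(y)\rangle .
\]
Starting from $0$, we obtain at least $s_0/2$ distinct sites of $Q_{s_0}$ where $\langle u\rangle\gtrsim\eps^{-1/2}$. For small $\delta$ and $\eps$, this and (a) give
\[
W(s_0)\ge\frac{s_0}8\log\frac1\eps,\qquad W(s_I)\le2(2s_I+1)^d\log\frac1\eps .
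\]
By \eqref{growth}, there is an $s=s_i$ with $i<I$ such that $W(s+n+2)\le(1+\theta)W(s)$.

4. {\em Lower bound on $Z$.} Let $b$ be obtained by rounding $u|_{T_s}$ to $\eps\ZM^{Nk}$. By (b) and \eqref{rec}, $|u^b-u|\lesssim\eps$ on $Q_{s+n+2}$. Together with (c), this gives
\[
\eps^2+|u^b(x)|^2\gtrsim\eps^2\langle u(x)\rangle^2,\qquad
\eps^2+|q_0(u^b(y))|\lesssim\eps^2\langle u(y)\rangle .
\]
Keeping only this $b$ in the sum, we find
\begin{align*}
Z&\gtrsim\exp\Big\{\alpha\big[2W(s)-W(s+n)\big]-(Nk+1)\big[W(s+n+2)-W(s+n)\big]\Big\}\\
&\ge\exp\big\{[\alpha(1-\theta)-(Nk+1)\theta]\,W(s)\big\}\ \ge\ e^{\alpha W(s)/2}\ \ge\ \eps^{-p-1}.
\end{align*}
For small $\delta$ this implies $Z\ge c\eps^{-p}$.
\end{pf}

\section{Existence of the Current-Current Density}\label{s-ac}

\begin{lemma}\label{l-squares}
Let $g$ be any density. Almost surely, $H$ has no real normalized eigenfunctions $\psi,\phi$ with distinct eigenvalues and $\psi^2=\phi^2$.
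\end{lemma}

\begin{pf}
By translation invariance and countable additivity, we may require that $\psi(0)\ne0$ and that the pair of eigenvalues lie in a compact set $\Kk\subset\Dd_{(+,-)}(0)$. Take $k=1$, $p=3$ and $u=(\psi,\phi)/\sqrt2$. For all small $\eps$, the event $\Bb(R,\eps)$ then occurs for some $\EU$ in an $\eps$-net of $\Kk$ with $O(\eps^{-2})$ points. This is a condition on $V|_{Q_R}$ alone. Proposition~\ref{p-key}, applied to the Gaussian density, shows that it defines a Lebesgue null subset of $\RM^{Q_R}$. It therefore has probability zero for every $g$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{t-ac}]
Let $P_E$ and $P_I$ denote spectral projections of $H$. For Borel sets $I,I'\subset O$, cyclicity of $\Tt$ gives
\[
m(I\times I')=\EM\|P_{I'}Je^{-itH}P_I\delta_0\|^2\qquad\text{for every }t .
\]
Averaging over $t$, we obtain for rectangles, and hence for all Borel sets $Z\subset O\times O$,
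\[
m(Z)=\EM\sum_{(E,E')\in Z}\|P_{E'}JP_E\delta_0\|^2 .
\]
The sum runs over pairs of eigenvalues. The commutator $J$ is bounded, so $P_EJP_E=0$ by the virial theorem. It remains to show that, if $Z$ is Lebesgue null, then almost surely no pair of distinct eigenvalues lies in $Z$.

By Lemma~\ref{l-squares}, real normalized eigenfunctions of such a pair satisfy
\begin{equation}\label{jac}
\psi(x)^2\phi(y)^2-\psi(y)^2\phi(x)^2\ne0
\end{equation}
for some sites $x,y$. Fix $x,y$ and the potential at all other sites. Consider two values of $(V(x),V(y))$ with such eigenpairs, the second marked by tildes. Then
\[
\sum_{z\in\{x,y\}}(V(z)-\tilde V(z))\,\psi(z)\tilde\psi(z)=(E-\tilde E)\langle\psi,\tilde\psi\rangle ,
\]
and the same holds for $\phi$ and $E'$. Cover the open subset of $\ell^2\times\ell^2$ defined by \eqref{jac} by countably many small balls. If $(\psi,\phi)$ and $(\tilde\psi,\tilde\phi)$ lie in the same ball, this $2\times2$ system has a uniformly bounded inverse. Hence $|V-\tilde V|\le C(|E-\tilde E|+|E'-\tilde E'|)$.

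The values of $(V(x),V(y))$ in question thus form a countable union of Lipschitz images of subsets of $Z$, which is a null set. The event in question is a projection of a Borel set, hence measurable, and Fubini's theorem concludes the proof.
\end{pf}

\section{Proof of Theorem~\ref{t-smooth}}\label{s-smooth}

Assume (S), and fix $\sigU$ and a compact set $\Kk\subset\Dd_\sigU(0)$. We first find a direction in which the potential moves the spectrum near each $E_j$ with the sign $\sigma_j$. We then move the potential into the complex domain along this direction. The inequality \eqref{mourre} plays the role of the positive commutator in Mourre's method \cite{Mo}.

\begin{proposi}\label{p-X}
For every integer $p\geq1$ there are $L_0$ and $C$ with the following property. Let $\EU\in\Kk$, $L\ge L_0$ and $|\Lambda_L|\le\eps^{-1/2}$. Outside an event of probability $C\eps^p$, there is a function $X:\Lambda_L\to[-1,1]$ such that
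\begin{equation}\label{mourre}
\sigma_jX+(H_L-E_j)^2\ge\eps^6,\qquad j=1,\dots,N .
\end{equation}
\end{proposi}

\begin{pf}
Let $P_j$ be the spectral projection of $H_L$ on $[E_j-\eps,E_j+\eps]$, and let $k=2p$. The generalized Minami estimate \cite{BHS,GV}, in the form of \cite[Corollary~2.4]{CGK}, states that
\[
\PM(\TR P_j\ge k)\le(2\|g\|_\infty\eps|\Lambda_L|)^k/k! .
\]
The right side is at most $C\eps^p$, so we may assume that every $P_j$ has rank at most $k$.

Suppose that no $X$ exists. By the minimax theorem, there are real symmetric matrices $\rho_j\ge0$ with $\sum_j\TR\rho_j=1$ and
\[
\sum_x\Big|\sum_j\sigma_j\rho_j(x,x)\Big|+\sum_j\TR\rho_j(H_L-E_j)^2<\eps^6 .
\]
Hence $\sum_j\TR\rho_j(1-P_j)\le\eps^4$. Since $\rho_j-P_j\rho_jP_j=(1-P_j)\rho_j+P_j\rho_j(1-P_j)$, the Cauchy--Schwarz inequality gives
\[
\sum_j\|\rho_j-P_j\rho_jP_j\|_1\le2\eps^2 .
\]
Write $P_j\rho_jP_j=\sum_{l\le k}|u_{jl}\rangle\langle u_{jl}|$ with real vectors $u_{jl}$ in the range of $P_j$, and let $u(x)=(u_{jl}(x))_{j,l}$. Then $\frac12\le\sum_x|u(x)|^2\le1$, and conditions (b) and (c) hold at every site of $\Lambda_L$. At some site $x_0$ we have $|u(x_0)|^2\ge1/(2|\Lambda_L|)\ge\eps$.

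Take $R$ from Proposition~\ref{p-key} with exponent $p+1$, and let $L_0=R$. The translate of $\Bb(R,\eps)$ by $x_0$ occurs. A union bound over $x_0$ finishes the proof.
\end{pf}

\begin{proposi}\label{p-bound}
Let $p,L,\eps,\EU$ be as in Proposition~\ref{p-X}. Let $\eta>0$ and $z_j=E_j+i\sigma_j\eta$. Let $\Pi(V)$ be a product of $M$ matrix elements of the resolvents $G_L(z_j)$, and let $a(V)$ be smooth. Then
\[
|\EM\,a\Pi|\le C\big(|\Lambda_L|^{M+1}\eps^{-9M}+\eps^p\eta^{-M}\big),
\]
where $C$ depends on $a$ only through a bound on its partial derivatives of order at most $M+1$.
\end{proposi}

\begin{pf}
1. {\em Partition of unity.} Take $0\le\vartheta\in C_c^\infty(-1,1)$ whose integer translates sum to $1$, and let $h=\eps^3/6$. For $\omega\in\ZM^{\Lambda_L}$, put
\[
w_\omega(V)=a(V)\prod_{x\in\Lambda_L}\vartheta(V(x)/h-\omega_x)\,g(V(x)) .
\]
Call $\omega$ good if the cube $\{V:\|V-h\omega\|_\infty\le h\}$ contains a potential $V^0$ for which \eqref{mourre} holds with some $X=X_\omega$. The other cubes lie in the exceptional event of Proposition~\ref{p-X}. Together they contribute at most $C\eps^p\eta^{-M}$.

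A partial derivative of order $l$ acts on at most $l$ factors of the product. Each remaining factor gives $1$ after integration over $V(x)$ and summation over $\omega_x$. Since $|X_\omega|\le1$, it follows that
\begin{equation}\label{weights}
\sum_{\omega\text{ good}}\|(X_\omega\cdot\nabla)^lw_\omega\|_{L^1}\le C(|\Lambda_L|/h)^l,\qquad l\le M+1 .
\end{equation}

2. {\em Resolvent bound.} For $V$ in a good cube and $0<\tau\le h$, we claim that
\begin{equation}\label{res}
\|(H_L-i\tau X_\omega-z_j)^{-1}\|\le2\eps^{-6}\tau^{-1}.
\end{equation}
Let $\|u\|=1$ and $f=(H_L-i\tau X_\omega-z_j)u$. We may assume that $\|f\|\le\tau$. Then
\[
\|(H_L-E_j)u\|\le\|(H_L-z_j)u\|\le2h .
\]
With $V^0$ in place of $V$, the left side is at most $4h$. Hence \eqref{mourre} gives $\sigma_j\langle u,X_\omega u\rangle\ge\eps^6-16h^2\ge\eps^6/2$. Consequently,
\[
\|f\|\ge-\sigma_j\Im\langle u,f\rangle=\eta+\tau\sigma_j\langle u,X_\omega u\rangle\ge\tau\eps^6/2 ,
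\]
which proves the claim.

3. {\em Deformation.} For good $\omega$, let $F_\omega(\tau)=\int w_\omega(V)\,\Pi(V-i\tau X_\omega)\,dV$. By \eqref{res}, and because $\eta>0$, this function is smooth on $[0,h]$. Since $\Pi$ is holomorphic in $V$, integration by parts gives
\[
F_\omega^{(l)}(\tau)=i^l\int\big[(X_\omega\cdot\nabla)^lw_\omega\big](V)\,\Pi(V-i\tau X_\omega)\,dV .
\]
By \eqref{weights} and \eqref{res}, $\sum_\omega|F_\omega^{(l)}(\tau)|\le C(|\Lambda_L|/h)^l(\eps^6\tau)^{-M}$. Now \eqref{taylor}, with $K=M+1$, yields
\[
\sum_{\omega\text{ good}}|F_\omega(0)|\le C|\Lambda_L|^{M+1}(\eps^6h)^{-M}\le C|\Lambda_L|^{M+1}\eps^{-9M}.
\]
\end{pf}

\begin{pf}[Proof of Theorem~\ref{t-smooth}]
Let $\Kk\subset O^N\cap\Dd_\sigU(0)$ be compact. Let $\beta$ be a multi-index and $M=N+|\beta|$. The derivative $\partial^\beta G_\AU$ is a constant multiple of an $M$-point Green function, in which some energies are repeated and some observables equal $1$. For small $\eta$, take
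\[
L=\lceil\log^2\eta\rceil,\qquad\eps=\eta^{1/20},\qquad p=20M .
\]
By Lemma~\ref{l-finite}, passing to $\Lambda_L$ causes an error smaller than any power of $\eta$. The finite-volume function is a sum of at most $C|\Lambda_L|^M$ terms of the form $\EM\,a\Pi$. Since $|\Lambda_L|$ grows only like a power of $|\log\eta|$, Proposition~\ref{p-bound} gives
\[
|\partial^\beta G_\AU(\EU+i\eta\sigU)|\le C_\beta\,\eta^{-(N+|\beta|)/2},\qquad\EU\in\Kk,\ 0<\eta\le1 .
\]
Each derivative therefore costs only $\eta^{-1/2}$. Let $f(\eta)=\partial^\beta G_\AU(\EU+i\eta\sigU)$ and $K=M+1$. Since $d/d\eta=i\sum_j\sigma_j\partial_j$, the bound applied to derivatives of order $|\beta|+K$ shows that $\eta^{K-1}|f^{(K)}(\eta)|\le C\eta^{-1/2}$. By the remark following \eqref{taylor}, $f(\eta)$ converges uniformly on $\Kk$ as $\eta\downarrow0$. This holds for every $\beta$. The statement about $K_N$ follows from \eqref{stone}.
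\end{pf}

\begin{rem}
{\rm We have $1_{[E-\eta,E+\eta]}(H_L)\le2\eta\,\Im G_L(E+i\eta)$. Hence Proposition~\ref{p-bound}, with $M=2$, $\eps=\eta^{\delta/20}$ and $p$ large, gives the following under (S). If $E\ne E'$, $\delta>0$ and $L_0(\delta)\le L\le\log^2\eta$, then
\[
\PM\big(H_L\text{ has eigenvalues within $\eta$ of both $E$ and $E'$}\big)\le C_\delta\,\eta^{2-\delta}.
\]
This is a decorrelation estimate of the type proved in \cite{Kl}, with no restriction on $d$ or on $|E-E'|$.}
\end{rem}

\section{Proof of Theorem~\ref{t-sharp}}\label{s-sharp}

We perturb $g$ so that, with a very small probability, high barriers cut out a finite cluster on which the potential is almost constant. The cluster has two eigenfunctions with nearly equal squares. The difference of their eigenvalues is then much more concentrated than the potential itself, and this produces a narrow peak in $m$.

For a finite set $S\subset\ZM^d$, let $\Delta_S$ be the restriction of $\Delta$ to $S$. Put $\psi^\sharp(x)=(-1)^{x_1+\dots+x_d}\psi(x)$. If $\Delta_S\psi=\mu\psi$, then $\Delta_S\psi^\sharp=-\mu\psi^\sharp$, and
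\[
\langle\psi,J\psi^\sharp\rangle=2i\lambda\mu\,\langle\psi,x_1\psi^\sharp\rangle .
\]

\begin{lemma}\label{l-cluster}
For a dense set of $\mu\in(-2d,2d)$, there is a finite set $S$ such that $\mu$ is a simple nonzero eigenvalue of $\Delta_S$ and its eigenfunction satisfies $\langle\psi,J\psi^\sharp\rangle\ne0$. For $\mu=\pm1$ one can take $S=\{0,e_1\}$.
\end{lemma}

\begin{pf}
The last assertion is immediate. For $d=1$, take $S=\{1,\dots,\ell-1\}$ with $\ell$ odd. Let $\psi(x)=\sin kx$ with $k\in(\pi/\ell)\{1,\dots,\ell-1\}$. Then $\mu=2\cos k\neq0$, and summing a geometric series gives
\[
\langle\psi,J\psi^\sharp\rangle=-2i\lambda\sum_x(-1)^x\psi(x)\psi(x+1)=i\lambda\,\frac{\sin^2k}{\cos k}\ne0 .
\]

Let $d\ge2$, and let $I\subset(-2d,2d)\setminus\{0\}$ be an open interval. For large $\ell$, the cube $Q=\{1,\dots,\ell\}^d$ has two distinct eigenvalues in $I$. The product eigenfunctions do not vanish at the corner $y=(\ell,\dots,\ell)$. Hence every eigenvalue of $\Delta_Q$ is a pole of
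\[
\mu\mapsto\mu+\langle y|(\Delta_Q-\mu)^{-1}|y\rangle .
\]
Between two consecutive poles in $I$, this function has a zero $\mu$. Let $S=Q\cup\{y'\}$, where $y'=y+e_1$ or $y'=y+e_2$. Then $\mu$ is a simple eigenvalue of $\Delta_S$, and $\psi(y')\ne0$. The two choices of $y'$ give isomorphic graphs, and their values of $\langle\psi,x_1\psi^\sharp\rangle$ differ by $\pm\psi(y')^2$. At least one of these values is nonzero.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{t-sharp}]
We treat (i) and (ii) together, and write $m_g$ for $m$.

1. {\em Reduction.} Let $U\subset\RM^2$ be an open disc with rational center and radius. We require it to meet $\{|E-E'|<4d|\lambda|\}$ in case (i), and $\{|E-E'|=2|\lambda|\}$ in case (ii). For an integer $C_0$, let $\mathcal F$ be the set of $g\in\Gg_\nu$ such that
\begin{equation}\label{F}
|m_g(\partial_E^{2n}\varphi)|\le C_0^{2n+1}(2n)!\,\|\varphi\|_{L^1},\qquad\varphi\in C_c^\infty(U).
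\end{equation}
In case (i) we require this for all $n$. In case (ii) we require it for $n=4d(3\nu+4d+3)+2$.

Every $g$ for which the conclusion fails lies in one of these countably many sets. Each set is closed, because $g\mapsto m_g(\varphi)$ is continuous by \eqref{mL}. By Baire's theorem, it suffices to derive a contradiction from the existence of an interior point $g$ of $\mathcal F$.

Choose $S$, $\mu$ and a normalized $\psi$ as in Lemma~\ref{l-cluster}, and $v_0\in\RM$, such that $(v_0+\lambda\mu,v_0-\lambda\mu)\in U$. In case (ii), take $S=\{0,e_1\}$. Let $\partial S$ be the set of sites outside $S$ that are adjacent to $S$, and let $j=|S\cup\partial S|$. In case (ii), $j=4d$.

2. {\em Perturbation of $g$.} Let $B\to\infty$, put $w=B^{-7/4}$, and choose the other parameters as follows:
\[
\begin{array}{l|cccc}
 & b & t_0 & a_0 & n\\ \hline
\text{case (i)} & B & e^{-2rB} & B^{-3/2} & \lfloor B^{5/4}\rfloor\\
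\text{case (ii)} & 1 & B^{-3\nu-3} & B^{-1/2} & \text{as in step 1}
\end{array}
\]
Fix an even probability density $k$ with $k(0)>0$ and $\hat k\in C_c^\infty(-1,1)$. Put
\[
h(v)=\frac b4\sum_{c\in\{\pm v_0,\,\pm B^3\}}k(b(v-c)),\qquad g_t=(1-t)g+th .
\]
By the Paley--Wiener theorem, the $l$-th norm of $h$ is at most $C_l\,b\,B^{3l}e^{rb}$. So for large $B$ we have $g_t\in\mathcal F$ for $0\le t\le t_0$. Moreover, $g_t$ satisfies \eqref{strong} for $0\le t\le B^{-2}$.

3. {\em Test functions.} Take smooth functions $\chi$ and $\zeta$ with values in $[0,1]$. The function $\chi$ equals $1$ near $v_0-\lambda\mu$ and has small support. The function $\zeta$ equals $1$ on $[-\frac12,\frac12]$ and is supported in $[-1,1]$. For $a\in[a_0,2a_0]$, let
\begin{align*}
\varphi_0(E,E')&=\chi(E')\,\zeta\Big(\frac{E-E'-2\lambda\mu}w\Big),\\
\varphi_a(E,E')&=\binom{2n}n^{-1}\sum_{|l|\le n}(-1)^l\binom{2n}{n+l}\varphi_0(E-la,E').
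\end{align*}
The sum is a finite difference of order $2n$. It therefore equals $\pm a^{2n}\partial_E^{2n}$ applied to an average of translates of $\varphi_0$ by at most $na$. Since $na\to0$, these translates are supported in $U$, and \eqref{F} gives
\begin{equation}\label{small}
|m_{g_t}(\varphi_a)|\le C(4C_0na_0)^{2n},\qquad0\le t\le t_0 .
\end{equation}

4. {\em Extraction of the terms of order $j$.} The function $f_L(t)=m^L_{g_t}(\varphi_a)$ is a polynomial in $t$ of degree at most $|\Lambda_L|$. By \eqref{mL},
\[
|f_L(t)-m_{g_t}(\varphi_a)|\le B^Ce^{-\gamma'L},\qquad0\le t\le B^{-2}.
\]
We use the Markov brothers' inequality: a polynomial $f$ of degree at most $D$ satisfies $|f^{(i)}(0)|\le(2D^2/\tau)^i\sup_{[0,\tau]}|f|$.

Let $L_1=\lceil\log^2B\rceil$, and let $L_*$ be the first of $L_1,2L_1,4L_1,\dots$ that exceeds $B^2$. For $i\le j$, the inequality on $[0,t_0]$ and \eqref{small} give, in both cases,
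\[
|f_{L_*}^{(i)}(0)|\le C(B^{4d}/t_0)^j\big[(4C_0na_0)^{2n}+B^Ce^{-\gamma'B^2}\big]\le CB^{-2}.
\]
The same inequality on $[0,B^{-2}]$ gives
\[
|f_{2L}^{(i)}(0)-f_L^{(i)}(0)|\le(BL)^Ce^{-\gamma'L}.
\]
Summing over the scales from $L_1$ to $L_*$, we obtain $|f^{(i)}_{L_1}(0)|\le CB^{-2}$ for $i\le j$.

Write $\Lambda=\Lambda_{L_1}$. For $A\subset\Lambda$, let $\EM_A$ be the expectation with density $h$ on $A$ and density $g$ elsewhere. Define a positive measure of mass at most $4\lambda^2$ by
\[
m_A(I\times I')=|\Lambda|^{-1}\,\EM_A\TR(P_IJP_{I'}J),
\]
where the $P_I$ are the spectral projections of $H_{L_1}$. By translation invariance on the torus,
\[
f_{L_1}(t)=\sum_{A\subset\Lambda}t^{|A|}(1-t)^{|\Lambda|-|A|}\,m_A(\varphi_a).
\]
Let $\bar m=\sum_{|A|=j}m_A$. Then $\bar m(\varphi_a)$ is the coefficient of $t^j$ in $(1+t)^{|\Lambda|}f_{L_1}(t/(1+t))$. Hence $|\bar m(\varphi_a)|\le C|\Lambda|^jB^{-2}$.

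5. {\em Upper bound.} The measure $\bar m$ is positive and does not depend on $a$. In $\varphi_a$, the term $l=0$ has coefficient $1$, and the other coefficients have modulus at most $1$. Thus
\[
\bar m(\varphi_0)\le C|\Lambda|^jB^{-2}+\sum_{0<|l|\le n}\int\varphi_0(E-la,E')\,d\bar m .
\]
For fixed $(E,E')$, the $l$-th integrand vanishes except for a set of $a$ of measure at most $2w/|l|$. Average over $a\in[a_0,2a_0]$, and recall that $|\Lambda|\le C\log^{2d}B$. This gives
\begin{equation}\label{upper}
\bar m(\varphi_0)\le(\log B)^C\times\begin{cases}B^{-1/4}&\text{in case (i),}\\ B^{-5/4}&\text{in case (ii).}\end{cases}
\end{equation}

6. {\em Lower bound.} Take $A=S\cup\partial S$. Consider the event that $|V-B^3|\le1$ on $\partial S$ and $|V-v_*|\le1/B$ on $S$. In case (i), $v_*=v_0$. In case (ii), $v_*=V(0)$, and we also require $V(0)$ to lie in a small fixed neighborhood of $v_0$. The probability of this event is at least $c$ in case (i), and at least $c/B$ in case (ii).

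On this event, perturbation theory gives eigenvalues $E_\pm$ of $\lambda\Delta_S+V|_S$. Because $(\psi^\sharp)^2=\psi^2$, their first-order corrections are equal:
\[
E_\pm=v_*\pm\lambda\mu+\sum_{x\in S}(V(x)-v_*)\,\psi(x)^2+O(B^{-2}).
\]
Hence $E_+-E_-=2\lambda\mu+O(B^{-2})$. So $\varphi_0=1$ on $I_+\times I_-$, where $I_\pm=[E_\pm-w/8,E_\pm+w/8]$.

The eigenfunctions $\psi_+$ and $\psi_-$ are within $O(1/B)$ of $\psi$ and $\psi^\sharp$. Extend them to $\partial S$ by $-\lambda(\Delta\psi_\pm)(x)/V(x)$, and by zero elsewhere. The extensions satisfy $\|(H_{L_1}-E_\pm)\psi_\pm\|\le CB^{-3}$, and therefore $\|(1-P_{I_\pm})\psi_\pm\|\le CB^{-3}/w\to0$. It follows that
\[
\TR(P_{I_+}JP_{I_-}J)\ge\|P_{I_+}JP_{I_-}\|^2\ge|\langle\psi,J\psi^\sharp\rangle|^2-o(1)\ge c>0 .
\]
Thus $\bar m(\varphi_0)\ge c/|\Lambda|$ in case (i), and $\bar m(\varphi_0)\ge c/(B|\Lambda|)$ in case (ii). For large $B$, both bounds contradict \eqref{upper}.
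\end{pf}

\begin{thebibliography}{99}

\bibitem{AM} M.~Aizenman, S.~Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, {\em Commun. Math. Phys.} {\bf 157} (1993), 245--278.

\bibitem{AW1} M.~Aizenman, S.~Warzel, On the joint distribution of energy levels of random Schr\"odinger operators, {\em J. Phys. A} {\bf 42} (2009), 045201.

\bibitem{AW2} M.~Aizenman, S.~Warzel, {\em Random Operators}, Graduate Studies in Mathematics 168, Amer. Math. Soc., 2015.

\bibitem{BH} J.~V.~Bellissard, P.~D.~Hislop, Smoothness of correlations in the Anderson model at strong disorder, {\em Ann. Henri Poincar\'e} {\bf 8} (2007), 1--26; arXiv:math-ph/0605042.

\bibitem{BHS} J.~V.~Bellissard, P.~D.~Hislop, G.~Stolz, Correlation estimates in the Anderson model, {\em J. Stat. Phys.} {\bf 129} (2007), 649--662.

\bibitem{BCKP} A.~Bovier, M.~Campanino, A.~Klein, J.~F.~Perez, Smoothness of the density of states in the Anderson model at high disorder, {\em Commun. Math. Phys.} {\bf 114} (1988), 439--461.

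\bibitem{CGH} J.-M.~Combes, F.~Germinet, P.~D.~Hislop, Conductivity and the current-current correlation measure, {\em J. Phys. A} {\bf 43} (2010), 474010; arXiv:1008.5344.

\bibitem{CGK} J.-M.~Combes, F.~Germinet, A.~Klein, Generalized eigenvalue-counting estimates for the Anderson model, {\em J. Stat. Phys.} {\bf 135} (2009), 201--216; arXiv:0804.3202.

\bibitem{CFS} F.~Constantinescu, J.~Fr\"ohlich, T.~Spencer, Analyticity of the density of states and replica method for random Schr\"odinger operators on a lattice, {\em J. Stat. Phys.} {\bf 34} (1984), 571--596.

\bibitem{DS} J.~Ding, C.~K.~Smart, Localization near the edge for the Anderson Bernoulli model on the two dimensional lattice, {\em Invent. Math.} {\bf 219} (2020), 467--506.

\bibitem{DKM} D.~R.~Dolai, M.~Krishna, A.~Mallick, Regularity of the density of states of random Schr\"odinger operators, {\em Commun. Math. Phys.} {\bf 378} (2020), 299--328.

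\bibitem{GV} G.~M.~Graf, A.~Vaghi, A remark on the estimate of a determinant by Minami, {\em Lett. Math. Phys.} {\bf 79} (2007), 17--22.

\bibitem{KKN} M.~Kaminaga, M.~Krishna, S.~Nakamura, A note on the analyticity of density of states, {\em J. Stat. Phys.} {\bf 149} (2012), 496--504; arXiv:1205.0077.

\bibitem{KLM} A.~Klein, O.~Lenoble, P.~M\"uller, On Mott's formula for the ac-conductivity in the Anderson model, {\em Ann. of Math.} {\bf 166} (2007), 549--577.

\bibitem{Kl} F.~Klopp, Decorrelation estimates for the eigenlevels of the discrete Anderson model in the localized regime, {\em Commun. Math. Phys.} {\bf 303} (2011), 233--260; arXiv:1004.1261.

\bibitem{LZ} L.~Li, L.~Zhang, Anderson--Bernoulli localization on the three-dimensional lattice and discrete unique continuation principle, {\em Duke Math. J.} {\bf 171} (2022), 327--415.

\bibitem{Mo} E.~Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, {\em Commun. Math. Phys.} {\bf 78} (1981), 391--408.

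\end{thebibliography}

\end{document}
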